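\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[inner=3cm,outer=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\dd}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\Om}{\Omega}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Lt}{L^2_\Omega}
\newcommand{\Li}{L^\infty_\Omega}
\newcommand{\LOR}{\langle\Omega\rangle}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\br}{\mathbf{r}}

\title[Half-wave maps with angular regularity]{A Short Proof of Global Existence for 3D Half-Wave Maps with Angular Regularity}
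\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Marsden proved that the half-wave maps equation in three dimensions has global smooth solutions for data which is small in $\dot B^{3/2}_{2,1}$ together with certain angular and weighted derivatives. We give a short, self-contained proof of this theorem. In stereographic coordinates the equation is a scalar half-wave equation whose nonlinearity is a double commutator with the linear operator. This structure and an endpoint Strichartz estimate on spheres give a trilinear estimate, from which the solution is built as a power series in the data. Only angular derivatives of the data are needed, and the global bounds hold in $\dot B^s_{2,1}$ for every $s>0$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

We study the Cauchy problem for half-wave maps $\phi:\R\times\R^3\to\Sp^2$,
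\begin{equation}\label{HWM}
\begin{cases}
\dd_t\phi=\phi\times|D|\phi,\\
\phi(0,\cdot)=\phi_0,
\end{cases}
\qquad |D|:=(-\Delta)^{1/2}.
\end{equation}
Solutions are preserved by the dilations $\phi\mapsto\phi(\la t,\la x)$, so the critical Besov space in dimension $d$ is $\dot B^{d/2}_{2,1}$.

Global existence for small data in this space is due to Krieger and Sire \cite{KS} for $d\geq5$ and to Kiesenhofer and Krieger \cite{KK} for $d=4$. For small Sobolev data see \cite{Liu,RS}. These works differentiate \eqref{HWM} in time, which gives the wave maps equation with additional nonlocal terms, and they use the $L^2_tL^\infty_x$ Strichartz estimate. That estimate is false when $d=3$. Marsden \cite{M} obtained a result in this dimension under further assumptions on the data. To state it, let $\Om_{ij}=x_i\dd_j-x_j\dd_i$, and for any norm put
\[
\|\LOR f\|:=\|f\|+\max_{i,j}\|\Om_{ij}f\|,\qquad
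\|\LOR(x\cdot\nabla)f\|:=\max_{k,l}\|\LOR(x_k\dd_lf)\|.
\]

\begin{theorem}[{\cite[Theorem 1.1]{M}}]\label{thmM}
There is $\epsilon>0$ with the following property. If $\phi_0:\R^3\to\Sp^2$ is smooth, is constant outside a compact set, and satisfies
\begin{equation}\label{smallM}
\|\LOR\phi_0\|_{\dot B^{3/2}_{2,1}}+\|\LOR(x\cdot\nabla)\phi_0\|_{\dot B^{3/2}_{2,1}}<\epsilon,
\end{equation}
then \eqref{HWM} has a global smooth solution, and for $s$ close to $3/2$
\begin{equation}\label{boundM}
\sup_{t\in\R}\|\phi(t)\|_{\dot B^s_{2,1}}\lesssim_s\|\LOR\phi_0\|_{\dot B^s_{2,1}}+\|\LOR(x\cdot\nabla)\phi_0\|_{\dot B^s_{2,1}}.
\end{equation}
\end{theorem}

The proof in \cite{M} also works with the second order equation. It combines Sterbenz's Strichartz estimates \cite{St}, Lorentz boosts, angular decompositions in both physical and Fourier space, two normal forms, Tao's gauge transformation \cite{Tao} and a separate local theory in $X^{s,\theta}$ spaces. Our aim is to give a direct proof, and it yields somewhat more. Let $\Om^\gamma$ run over the ordered products of at most two of $\Om_{12},\Om_{23},\Om_{31}$, including the empty product, and set
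\begin{equation}\label{norms}
\|f\|_{\Lt}^2:=\sum_\gamma\|\Om^\gamma f\|_{L^2}^2,\qquad
\|f\|_{\dot B^s_\Om}:=\sum_{k\in\Z}2^{sk}\|P_kf\|_{\Lt}\sim\sum_\gamma\|\Om^\gamma f\|_{\dot B^s_{2,1}}.
\end{equation}

\begin{theorem}\label{main}
There is an absolute constant $\epsilon>0$ with the following property. Let $\phi_0:\R^3\to\Sp^2$ be smooth and equal to $p\in\Sp^2$ outside a compact set, and suppose that $\|\phi_0-p\|_{\dot B^{3/2}_\Om}<\epsilon$. Then \eqref{HWM} has a global solution with $\phi-p\in C^\infty(\R;H^m)$ for all $m$. It is unique in $p+C(\R;H^3)$, and
\begin{equation}\label{bound}
\sup_{t\in\R}\|\phi(t)-p\|_{\dot B^s_\Om}\lesssim_s\|\phi_0-p\|_{\dot B^s_\Om}\qquad\text{for every }s>0.
\end{equation}
\end{theorem}

Since $\Om_{ij}\Om_{kl}\phi_0=\Om_{ij}(x_k\dd_l\phi_0)-\Om_{ij}(x_l\dd_k\phi_0)$, the norm $\|\phi_0-p\|_{\dot B^s_\Om}$ is at most a constant times the right hand side of \eqref{boundM}. Hence Theorem \ref{main} implies Theorem \ref{thmM}. We use no result from \cite{M}. The problem without angular regularity is not addressed here.

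Let us describe the argument and where its ingredients come from. We keep the equation in first order form. If $u$ is the stereographic projection of $\phi$, then \eqref{HWM} becomes
\begin{equation}\label{scalar}
\Lc u=[[\Lc,u],u]\,w,\qquad \Lc:=i\dd_t-|D|,\qquad w:=\frac{\bar u}{1+|u|^2}.
\end{equation}
The time derivatives in the double commutator cancel. We retain them because the identity then plays the role of the null form identity $2\dd^\al a\,\dd_\al b=\Box(ab)-a\Box b-b\Box a$ for wave maps. We show that for frequency localised $a,b,w$,
\begin{equation}\label{dichotomy}
\text{either}\quad [[\Lc,a],b]w\quad\text{or}\quad [[\Lc,a],b]w-\Lc(abw)
\end{equation}
is integrable in time with values in $\Lt$. Thus the only normal form, in the sense of Shatah \cite{Sh}, is the product $abw$. Our solution space is chosen to contain such products, so no gauge transformation is needed. It is an elementary variant of the space $X^{s,1/2,1}+\Box^{-1}L^1_tL^2_x$ used by Tataru \cite{Tat} for wave maps in high dimensions.

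Stereographic coordinates are a standard tool for Schr\"odinger maps, see for example \cite{IK}. For $\dd_t\phi=-\phi\times(-\Delta)^\sigma\phi$ with $1/2<\sigma<1$, Dughayshim and Schikorra \cite{DS} note that the scalar equation has a formal null structure, which in that range loses too many derivatives to be used. We therefore claim no novelty for the change of variables itself. The contribution of this paper is the estimate behind \eqref{dichotomy} and the resulting proof.

The only dispersive input is the endpoint estimate of Machihara, Nakamura, Nakanishi and Ozawa \cite{MNNO}, who applied it together with Sobolev product estimates on spheres to the nonlinear Dirac equation. It restores the $L^2_tL^\infty_x$ bound once norms are taken over spheres, and it extends the radial estimate of Klainerman and Machedon \cite{KM}. We include a proof of the case we need.

Section \ref{prelim} contains the linear estimates and the function spaces. In Section \ref{reduction} we derive \eqref{scalar}, state the trilinear estimate, and deduce Theorem \ref{main} from it by a power series expansion of the kind used in \cite{BT}. The trilinear estimate is proved in Sections \ref{commutators} and \ref{together}.

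For context, \eqref{HWM} originates in the theory of Haldane--Shastry spin chains \cite{ZS}. In one dimension it is energy critical and has a Lax pair \cite{GL}. Its travelling waves are classified in \cite{LS}, and global wellposedness in the energy space on the torus is proved in \cite{GL2}. Uniqueness in dimensions $d\geq3$ is studied in \cite{ERS}.

\subsection{Notation}
Implicit constants are absolute unless a subscript says otherwise. We fix a smooth radial function $\chi$ which equals $1$ for $|\xi|\leq1$ and vanishes for $|\xi|\geq2$, and let $P_k$ be the multiplier $\chi(2^{-k}\xi)-\chi(2^{1-k}\xi)$. As usual $\|f\|_{\dot B^s_{2,1}}=\sum_k2^{sk}\|P_kf\|_{L^2}$, which does not see constants. We write $[A,a]f=A(af)-aAf$ and $\delta_hf(x)=f(x+h)-f(x)$. If $Y$ is a norm in $t$ and $E$ is a norm in $x$, then $\|f\|_{YE}$ is the $Y$ norm of $t\mapsto\|f(t)\|_E$. All time norms are taken over $\R$.

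\section{Preliminaries}\label{prelim}

\subsection{Angular Derivatives}
It is convenient to regard a function $f$ on $\R^3$ as taking values in functions on the rotation group:
\[
f^\sharp(x)(R):=f(Rx),\qquad R\in SO(3).
\]
Let $X_{ij}$ be the vector field on $SO(3)$ generated by left multiplication by rotations of the $(i,j)$ plane, so that $X_{ij}f^\sharp(x)=(\Om_{ij}f)^\sharp(x)$. Let $\Ac=H^2(SO(3))$, with norm $\|F\|_\Ac^2=\sum_\gamma\|X^\gamma F\|_{L^2}^2$ for the normalised Haar measure. Since $SO(3)$ is compact and three dimensional, $\Ac$ is an algebra and embeds in the continuous functions. We put
\[
\|f\|_{L^q_\Om}:=\|f^\sharp\|_{L^q(\R^3;\Ac)},\qquad q=2,\infty.
\]
For $q=2$ this agrees with \eqref{norms}. Radial Fourier multipliers commute with $\Om_{ij}$ and with $f\mapsto f^\sharp$. In particular $e^{it|D|}$ is unitary on $\Lt$.

For $\la>0$ let $\Pc_\la$ be the space of $f\in\Lt$ with $\hat f$ supported in the ball $\{|\xi|\leq\la\}$. We use balls rather than annuli because $\Pc_\al\cdot\Pc_\beta\subset\Pc_{\al+\beta}$, so products never have to be decomposed again. We also need the three-term commutator of Da Lio and Rivi\`ere \cite{DR},
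\[
\Gamma(a,b):=|D|(ab)-a|D|b-b|D|a.
\]

\begin{lemma}\label{fixed}
For $q=2,\infty$ we have
\begin{equation}\label{prod}
\|f\|_{L^\infty}\lesssim\|f\|_{\Li},\qquad \|fg\|_{L^q_\Om}\lesssim\|f\|_{\Li}\|g\|_{L^q_\Om}.
\end{equation}
If $a\in\Pc_\al$, $b\in\Pc_\beta$ and $f\in\Lt$, then
\begin{gather}
\|a\|_{\Li}\lesssim\al^{3/2}\|a\|_{\Lt},\qquad \||D|a\|_{\Li}\lesssim\al\|a\|_{\Li},\label{bern}\\
\|\Gamma(a,b)\|_{\Li}\lesssim(\al\beta)^{1/2}\|a\|_{\Li}\|b\|_{\Li},\label{three}\\
\|[|D|,a]f\|_{\Lt}\lesssim\al\|a\|_{\Li}\|f\|_{\Lt}.\label{comm}
\end{gather}
\end{lemma}

\begin{proof}
The bounds \eqref{prod} follow from the two properties of $\Ac$ just mentioned.

We have $a^\sharp=\al^3\check\chi(\al\,\cdot)*a^\sharp$. Young's inequality gives the first bound in \eqref{bern}, and also $\|\nabla^ja^\sharp\|_{L^\infty(\R^3;\Ac)}\lesssim\al^j\|a\|_{\Li}$ for $j=1,2$. With $m_\al(h):=\min(1,\al|h|)$ it follows that
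\[
\|\delta_ha^\sharp(x)\|_\Ac\lesssim m_\al(h)\|a\|_{\Li},\qquad
\|(\delta_h+\delta_{-h})a^\sharp(x)\|_\Ac\lesssim m_\al(h)^2\|a\|_{\Li}.
\]
The singular integral formula for $|D|$ and the identity $\delta_h(ab)=a\,\delta_hb+b\,\delta_ha+\delta_ha\,\delta_hb$ give
\[
|D|a=-\frac1{2\pi^2}\int_{\R^3}(\delta_h+\delta_{-h})a\,\frac{dh}{|h|^4},\qquad
\Gamma(a,b)=-\frac1{\pi^2}\int_{\R^3}\delta_ha\,\delta_hb\,\frac{dh}{|h|^4}.
\]
By rotation invariance the same formulas hold for the lifted functions. Since $\int m_\al^2|h|^{-4}dh=8\pi\al$, we obtain the second bound in \eqref{bern} and, by Cauchy--Schwarz in $h$, the bound \eqref{three}.

The estimate \eqref{comm} is the classical operator form of Bernstein's inequality. Choose a Schwartz function $\kappa$ on $\R$ with $\int\kappa(\sigma)e^{i\sigma\tau}d\sigma=\tau$ for $|\tau|\leq1$. The operator $[|D|,a]$ has Fourier kernel $(2\pi)^{-3}(|\xi|-|\eta|)\hat a(\xi-\eta)$. On its support $\big||\xi|-|\eta|\big|\leq\al$, and therefore
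\[
[|D|,a]f=\al\int_\R\kappa(\sigma)\,e^{i\sigma|D|/\al}\big(a\,e^{-i\sigma|D|/\al}f\big)\,d\sigma.
\]
Now use \eqref{prod} and the unitarity of the propagators.
\end{proof}

The next lemma is a special case of the main estimate of \cite{MNNO}. As there, the proof rests on the Hardy--Littlewood maximal function $\mathcal M$ on $\R$.

\begin{lemma}[Endpoint Strichartz estimate]\label{strichartz}
If $f\in\Pc_\la$, then $\|e^{-it|D|}f\|_{L^2_t\Li}\lesssim\la\|f\|_{\Lt}$.
\end{lemma}

\begin{proof}
Let $v=e^{-it|D|}f$. Fourier inversion in polar coordinates gives
\[
v(t,x)=\int_{\Sp^2}F(t-x\cdot\theta,\theta)\,d\theta,\qquad
F(\tau,\theta):=(2\pi)^{-3}\int_0^\infty e^{-i\tau\rho}\hat f(\rho\theta)\rho^2\,d\rho.
\]
Put $G(\tau)=\|F(\tau,\cdot)\|_{L^2(\Sp^2)}$. Plancherel's theorem in $\tau$ shows that $\|G\|_{L^2}\sim\||\xi|\hat f\|_{L^2}\lesssim\la\|f\|_{L^2}$. Changing variables, $v(t,Rx)=\int_{\Sp^2}F(t-x\cdot\theta,R\theta)\,d\theta$. For each fixed $\theta$, the point $R\theta$ is uniformly distributed on $\Sp^2$. Hence for $x\neq0$, by Minkowski's inequality,
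\[
\|v(t,Rx)\|_{L^2(dR)}\lesssim\int_{\Sp^2}G(t-x\cdot\theta)\,d\theta=2\pi\int_{-1}^1G(t-|x|\sigma)\,d\sigma\leq4\pi\,\mathcal MG(t).
\]
The right hand side is independent of $x$, and its $L^2_t$ norm is $\lesssim\la\|f\|_{L^2}$. Applying this to each $\Om^\gamma f$ proves the lemma.
\end{proof}

\subsection{Function Spaces and Linear Estimates}
For $\mu>0$ and a scalar function $g$ of $t$, let
\[
\|g\|_{S_\mu}:=\|g\|_{L^\infty}+\mu^{1/2}\|g\|_{L^2},\qquad
\|g\|_{N_\mu}:=\inf_{g=g_1+g_2}\big(\|g_1\|_{L^1}+\mu^{-1/2}\|g_2\|_{L^2}\big),
\]
and let $S_0=L^\infty$, $N_0=L^1$. These norms are monotone in $|g|$. For $0\leq\mu\leq\mu'$ we have
\begin{equation}\label{holder}
\|g\|_{S_\mu}\leq\|g\|_{S_{\mu'}},\qquad
\|g\|_{N_{\mu'}}\leq\|g\|_{N_\mu},\qquad
\|g\tilde g\|_{L^1}\leq\|g\|_{N_\mu}\|\tilde g\|_{S_{\mu'}}.
\end{equation}
From now on \eqref{prod} and \eqref{holder} will often be used without comment.

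We need a space $M_\la$ for coefficients and a space $Z_\la$ for solutions. Both consist of functions in $C^1(\R;\Pc_\la)$. For $\la>0$ and $\mu\geq0$ define
\begin{align*}
\|a\|_{M_\la}&:=\la^{3/2}\|a\|_{L^\infty_t\Lt}+\la^{1/2}\|a\|_{L^2_t\Li}+\|\dd_ta\|_{N_\la\Li},\\
\|b\|_{Z_{\la,\mu}}&:=\la^{3/2}\big(\|b\|_{S_\mu\Lt}+\|\Lc b\|_{N_\mu\Lt}\big)+\la^{1/2}\|b\|_{L^2_t\Li}+\|\Lc b\|_{L^1_t\Li}.
\end{align*}
Let $Z_\la$ be the space of finite sums $b=\sum_jb_j$ with $b_j\in Z_{\la,\mu_j}$, normed by the infimum of $\sum_j\|b_j\|_{Z_{\la,\mu_j}}$. One should think of $Z_{\la,0}$ as containing the free waves of frequency at most $\la$, and of $Z_{\la,\mu}$ as containing their products with coefficients of frequency $\mu$. By \eqref{bern},
\begin{equation}\label{MS}
\|a\|_{S_\la\Li}\lesssim\|a\|_{M_\la}.
\end{equation}

\begin{lemma}[Linear estimate]\label{linear}
If $b\in C^1(\R;\Pc_\la)$, then
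\[
\|b\|_{Z_{\la,0}}\lesssim\la^{3/2}\big(\|b(0)\|_{\Lt}+\|\Lc b\|_{L^1_t\Lt}\big).
\]
\end{lemma}

\begin{proof}
Write $b(t)=e^{-it|D|}b(0)-i\int_0^te^{-i(t-t')|D|}\Lc b(t')\,dt'$. By Minkowski's inequality, unitarity gives the $L^\infty_t\Lt$ bound and Lemma \ref{strichartz} gives the $L^2_t\Li$ bound. The $L^1_t\Li$ bound on $\Lc b$ follows from \eqref{bern}.
\end{proof}

\begin{lemma}\label{algebra}
We have $\|\bar a\|_{M_\la}=\|a\|_{M_\la}\lesssim\|a\|_{Z_\la}$ and $\|ab\|_{M_{\al+\beta}}\lesssim\|a\|_{M_\al}\|b\|_{M_\beta}$.
\end{lemma}

\begin{proof}
Invariance under conjugation is clear. For the embedding, write $i\dd_ta=\Lc a+|D|a$. Then \eqref{bern} gives $\|\dd_ta\|_{N_\la\Li}\lesssim\|\Lc a\|_{L^1_t\Li}+\la^{1/2}\|a\|_{L^2_t\Li}$.

For the product, assume $\al\leq\beta$, so that $\al+\beta\sim\beta$. In the first two parts of the norm, place $a$ in $L^\infty_t\Li$. In the third, apply the Leibniz rule and place the undifferentiated factor in $L^\infty_t\Li$.
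\end{proof}

\section{Reduction to a trilinear estimate}\label{reduction}

\subsection{Stereographic Coordinates}
Define
\begin{equation}\label{Q1}
Q(a,b,w):=-|D|(abw)+a|D|(bw)+b|D|(aw)-ab|D|w,
\end{equation}
which is symmetric in $a$ and $b$. The right hand side vanishes if $|D|$ is replaced by the derivation $\dd_t$. Hence we may replace $-|D|$ by $\Lc$, and
\begin{equation}\label{Q2}
Q(a,b,w)=[\Lc,a](bw)-b\,[\Lc,a]w.
\end{equation}
Let $\Pi(\phi):=(\phi^1-i\phi^2)/(1+\phi^3)$ be the stereographic projection from $-e_3$.

\begin{lemma}\label{stereo}
Suppose that $u\in C^1(\R;H^m)$ and $w\in C(\R;H^m)$ for all $m$, and that
\begin{equation}\label{system}
\Lc u=Q(u,u,w),\qquad w=\bar u-u\bar uw.
\end{equation}
Then $\phi:=\Pi^{-1}(u)$ solves $\dd_t\phi=\phi\times|D|\phi$, and
\begin{equation}\label{phi}
\phi^1+i\phi^2=2w,\qquad\phi^3=1-2uw.
\end{equation}
\end{lemma}

\begin{proof}
The second equation in \eqref{system} says that $w=\bar u/(1+|u|^2)$. Thus \eqref{phi} is the usual formula for $\Pi^{-1}$, and $\bar w=u-u^2w$.

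Let $z=\phi^1-i\phi^2$. For $v\in\R^3$ let $\zeta=v^1-iv^2$ and $V=\phi\times v$. Then
\[
i(V^1-iV^2)=\phi^3\zeta-zv^3,\qquad iV^3=\tfrac12(z\bar\zeta-\bar z\zeta).
\]
Using $z=(1+\phi^3)u$ and $u\bar z=1-\phi^3$, we find
\[
i\,d\Pi_\phi(V)=\frac{i(V^1-iV^2)-iuV^3}{1+\phi^3}=\tfrac12\zeta-uv^3-\tfrac12u^2\bar\zeta.
\]
Take $v=|D|\phi$. Then $\zeta=2|D|(u-u^2w)$, $\bar\zeta=2|D|w$ and $v^3=-2|D|(uw)$, so
\[
i\,d\Pi_\phi(\phi\times|D|\phi)=|D|u+Q(u,u,w)=i\dd_tu=i\,d\Pi_\phi(\dd_t\phi).
\]
Both $\phi\times|D|\phi$ and $\dd_t\phi$ lie in $T_\phi\Sp^2$, on which $d\Pi_\phi$ is injective. They are therefore equal.
\end{proof}

\subsection{The Main Proposition and the Proof of Theorem \ref{main}}
Let
\[
T(a,b,w)(t):=-i\int_0^te^{-i(t-t')|D|}Q(a,b,w)(t')\,dt',
\]
so that $\Lc T=Q$ and $T(0)=0$. If $a,b,w$ are $C^1$ in time with values in $\Pc_\al,\Pc_\beta,\Pc_\nu$, then $T(a,b,w)\in C^1(\R;\Pc_{\al+\beta+\nu})$.

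\begin{proposition}[Main Proposition]\label{tri}
For all $\al,\beta,\nu>0$,
\[
\|T(a,b,w)\|_{Z_{\al+\beta+\nu}}\lesssim\|a\|_{Z_\al}\|b\|_{Z_\beta}\|w\|_{M_\nu}.
\]
\end{proposition}

We postpone the proof and first show that this suffices.

\begin{proof}[Proof of Theorem \ref{main}]
After a rotation of the target we may assume $p=e_3$. Set
\[
\psi:=\phi_0-e_3,\qquad\psi_k:=P_k\psi,\qquad\la_k:=2^{k+1},\qquad c_k:=\la_k^{3/2}\|\psi_k\|_{\Lt}.
\]
Then $\psi_k\in\Pc_{\la_k}$ and $\delta:=\sum_kc_k\lesssim\epsilon$. For a word $\bk=(k_1,\dots,k_n)$ of $n\geq1$ integers, let
\[
\la_\bk:=\la_{k_1}+\dots+\la_{k_n},\qquad c_\bk:=c_{k_1}\cdots c_{k_n}.
\]

\emph{Step 1: the data.} By \eqref{prod} and \eqref{bern}, $\sum_k\|\psi_k\|_{L^\infty}\lesssim\delta$. For small $\epsilon$ we can therefore expand $u_0:=\Pi(\phi_0)=(\psi^1-i\psi^2)/(2+\psi^3)$ in a uniformly convergent series,
\[
u_0=\sum_\bk f_\bk,\qquad
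f_\bk:=\tfrac12(\psi^1_{k_1}-i\psi^2_{k_1})\prod_{j=2}^n\big(-\tfrac12\psi^3_{k_j}\big)\in\Pc_{\la_\bk}.
\]
Place a factor of highest frequency in $\Lt$ and the others in $\Li$. Since $\la_\bk\leq n\max_j\la_{k_j}$, this gives $\la_\bk^{3/2}\|f_\bk\|_{\Lt}\leq C_0^nc_\bk$ for an absolute constant $C_0$.

\emph{Step 2: the terms of the series.} By induction on the length of $\bk$, define
\begin{equation}\label{rec}
u_\bk:=e^{-it|D|}f_\bk+\sum_{\bk=\bp\bq\br}T(u_\bp,u_\bq,w_\br),\qquad
w_\bk:=\bar u_\bk-\sum_{\bk=\bp\bq\br}u_\bp\bar u_\bq w_\br.
\end{equation}
The sums run over the ways of cutting $\bk$ into three consecutive nonempty words, and are empty if $n\leq2$. For such a cutting $\la_\bk=\la_\bp+\la_\bq+\la_\br$ and $c_\bk=c_\bp c_\bq c_\br$. Lemmas \ref{linear} and \ref{algebra} and Proposition \ref{tri} now show by induction that
\[
\|u_\bk\|_{Z_{\la_\bk}}+\|w_\bk\|_{M_{\la_\bk}}\leq A_nc_\bk,\qquad
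A_n:=C_1^n+C_1\sum_{\substack{i+j+l=n\\ i,j,l\geq1}}A_iA_jA_l,
\]
with an absolute constant $C_1$. By the implicit function theorem, the equation $y=C_1\zeta/(1-C_1\zeta)+C_1y^3$ has a holomorphic solution $y(\zeta)$ near $\zeta=0$ with $y(0)=0$. Its Taylor coefficients satisfy the recursion for $A_n$, so $A_n$ grows at most exponentially.

Let $g_\bk$ denote any of $u_\bk$, $w_\bk$ and $\sum_{\bk=\bp\bq}u_\bp w_\bq$. Using Lemma \ref{algebra} once more, we obtain an absolute constant $K$ such that
\[
g_\bk\in C^1(\R;\Pc_{\la_\bk}),\qquad\la_\bk^{3/2}\|g_\bk\|_{L^\infty_t\Lt}\leq K^nc_\bk.
\]
We fix $\epsilon$ so small that $K\delta\leq1/2$.

\emph{Step 3: summation.} Let $s\geq0$. Since $\max_j\la_{k_j}\leq\la_\bk\leq n\max_j\la_{k_j}$, we have $\la_\bk^{s-3/2}\leq n^s\sum_j\la_{k_j}^{s-3/2}$. Hence
\begin{equation}\label{sum}
\sum_\bk\la_\bk^s\|g_\bk\|_{L^\infty_t\Lt}
\leq\sum_{n\geq1}K^nn^{s+1}\delta^{n-1}\sum_{k\in\Z}\la_k^{s-3/2}c_k
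\lesssim_s\|\psi\|_{\dot B^s_\Om}.
\end{equation}
The right hand side is finite for every $s\geq0$ because $\psi\in C_c^\infty$. Thus $u:=\sum_\bk u_\bk$ and $w:=\sum_\bk w_\bk$ converge absolutely in $C_b(\R;H^m)$ for all $m$.

For $m\geq2$ the space $H^m$ is an algebra, and by \eqref{Q1} $Q$ is bounded from $(H^m)^3$ to $H^{m-1}$. We may therefore sum \eqref{rec} over all words, which gives
\[
u=e^{-it|D|}u_0+T(u,u,w),\qquad w=\bar u-u\bar uw.
\]
So $u\in C^1(\R;H^m)$ for all $m$, and \eqref{system} holds. By Lemma \ref{stereo}, $\phi=\Pi^{-1}(u)$ solves \eqref{HWM}. By \eqref{phi} we have $\phi-e_3\in C(\R;H^m)$ for all $m$, and the equation then gives smoothness in time.

Finally, $\|g\|_{\dot B^s_\Om}\lesssim_s\la^s\|g\|_{\Lt}$ whenever $g\in\Pc_\la$ and $s>0$. Thus \eqref{sum} bounds $w$ and $uw$ in $L^\infty_t\dot B^s_\Om$, and \eqref{bound} follows from \eqref{phi}.

\emph{Step 4: uniqueness.} Let $\tilde\phi\in p+C(\R;H^3)$ be another solution with the same data, and let $v=\phi-\tilde\phi$. Then $\dd_tv=\phi\times|D|v+v\times|D|\tilde\phi$. The last term is pointwise orthogonal to $v$, and the matrix $\phi\times$ is skew-symmetric, so
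\[
\frac{d}{dt}\|v\|_{L^2}^2=-\big\langle[|D|,\phi\times]v,v\big\rangle
\lesssim\big\||\xi|\,\widehat{\phi-p}\big\|_{L^1}\|v\|_{L^2}^2
\lesssim\|\phi-p\|_{H^3}\|v\|_{L^2}^2.
\]
Here we used $\big||\xi|-|\eta|\big|\leq|\xi-\eta|$ and Young's inequality. Gronwall's inequality gives $v=0$.
\end{proof}

\section{Commutators and products}\label{commutators}

It remains to prove Proposition \ref{tri}. In view of \eqref{Q2}, we begin with bounds for commutators with $\Lc$.

\begin{lemma}\label{commlem}
For all $\al,\nu>0$,
\begin{align}
\|\Lc a\|_{N_\al\Li}&\lesssim\|a\|_{M_\al},\label{c0}\\
\|[\Lc,a]f\|_{N_\al\Lt}&\lesssim\|a\|_{M_\al}\|f\|_{L^\infty_t\Lt},\label{c1}\\
\|[\Lc,a]f\|_{L^1_t\Lt}&\lesssim\|a\|_{M_\al}\|f\|_{S_\al\Lt},\label{c2}\\
\|[\Lc,a]w\|_{L^1_t\Li}&\lesssim\|a\|_{Z_\al}\|w\|_{M_\nu}.\label{c3}
\end{align}
\end{lemma}

\begin{proof}
Let $g(t):=\|\dd_ta(t)\|_{\Li}+\al\|a(t)\|_{\Li}$. By the definitions, $\|g\|_{N_\al}\leq\|a\|_{M_\al}$. Since $[\Lc,a]f=i(\dd_ta)f-[|D|,a]f$, the bounds \eqref{bern} and \eqref{comm} give, at each time,
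\[
\|\Lc a\|_{\Li}\lesssim g(t),\qquad\|[\Lc,a]f\|_{\Lt}\lesssim g(t)\|f\|_{\Lt}.
\]
This proves \eqref{c0}--\eqref{c2}. For \eqref{c3} we use the identity $[\Lc,a]w=w\,\Lc a-\Gamma(a,w)$. By \eqref{three},
\[
\|[\Lc,a]w\|_{L^1_t\Li}\lesssim\|w\|_{L^\infty_t\Li}\|\Lc a\|_{L^1_t\Li}
+\al^{1/2}\|a\|_{L^2_t\Li}\cdot\nu^{1/2}\|w\|_{L^2_t\Li},
\]
which is $\lesssim\|a\|_{Z_\al}\|w\|_{M_\nu}$.
\end{proof}

Next we show that the solution spaces are stable under multiplication by coefficients of lower frequency.

\begin{lemma}\label{prodlem}
Let $0<\nu\leq\beta$, $\mu\geq0$ and $\mu':=\max(\mu,\nu)$. Then
\[
\|wb\|_{Z_{\beta+\nu,\mu'}}\lesssim\|w\|_{M_\nu}\|b\|_{Z_{\beta,\mu}}.
\]
\end{lemma}

\begin{proof}
Normalise both norms on the right to be $1$, and note that $\beta+\nu\sim\beta$. By Lemma \ref{algebra} and \eqref{MS}, $\|w\|_{S_\nu\Li}$ and $\|b\|_{S_\beta\Li}$ are $\lesssim1$. Placing $w$ in $L^\infty_t\Li$ gives
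\[
\|wb\|_{L^2_t\Li}\lesssim\beta^{-1/2},\qquad\|wb\|_{S_\mu\Lt}\lesssim\beta^{-3/2}.
\]
Also $\|wb\|_{S_\nu\Lt}\lesssim\|w\|_{S_\nu\Li}\|b\|_{L^\infty_t\Lt}\lesssim\beta^{-3/2}$, so $\|wb\|_{S_{\mu'}\Lt}\lesssim\beta^{-3/2}$.

For the two remaining norms we expand $\Lc(wb)$ in two ways. From $\Lc(wb)=w\Lc b+[\Lc,w]b$ and \eqref{c1},
\[
\|\Lc(wb)\|_{N_{\mu'}\Lt}\lesssim\|\Lc b\|_{N_\mu\Lt}+\|[\Lc,w]b\|_{N_\nu\Lt}\lesssim\beta^{-3/2}.
\]
From $\Lc(wb)=b\Lc w+[\Lc,b]w$, together with \eqref{c0}, \eqref{c3} and $\nu\leq\beta$,
\[
\|\Lc(wb)\|_{L^1_t\Li}\lesssim\|b\|_{S_\beta\Li}\|\Lc w\|_{N_\nu\Li}+\|[\Lc,b]w\|_{L^1_t\Li}\lesssim1.\qedhere
\]
\end{proof}

\section{The normal form and the end of the proof}\label{together}

\begin{proof}[Proof of Proposition \ref{tri}]
By symmetry we may assume $\al\leq\beta$. By trilinearity and the definition of $Z_\beta$, we may assume that
\[
\|a\|_{Z_\al}\leq1,\qquad\|b\|_{Z_{\beta,\mu}}\leq1\ \text{ for some }\mu\geq0,\qquad\|w\|_{M_\nu}\leq1.
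\]
Then $\|a\|_{M_\al}$, $\|a\|_{S_\al\Li}$ and $\|b\|_{S_\beta\Li}$ are all $\lesssim1$. Let $\Lambda:=\al+\beta+\nu$, and call $F$ an \emph{error} if $\|F\|_{L^1_t\Lt}\lesssim\Lambda^{-3/2}$. We claim that
\begin{equation}\label{claim}
Q(a,b,w)=\Lc G+\text{error},\qquad\|G\|_{Z_\Lambda}\lesssim1,
\end{equation}
where $G$ is either $0$ or $abw$. Given this, $T(a,b,w)-G$ has initial value $-G(0)$, with $\|G(0)\|_{\Lt}\lesssim\Lambda^{-3/2}$, and $\Lc(T(a,b,w)-G)$ is an error. Lemma \ref{linear} then gives $\|T(a,b,w)-G\|_{Z_{\Lambda,0}}\lesssim1$, and the proposition follows.

To prove \eqref{claim} we treat the two terms of $Q(a,b,w)=[\Lc,a](bw)-b[\Lc,a]w$ separately.

\emph{Case 1: $\nu\geq\beta$.} Here $\Lambda\sim\nu$. Since $\al\leq\beta$, the bounds \eqref{c2} and \eqref{c1} give
\begin{align*}
\|[\Lc,a](bw)\|_{L^1_t\Lt}&\lesssim\|bw\|_{S_\al\Lt}\lesssim\|b\|_{S_\beta\Li}\|w\|_{L^\infty_t\Lt}\lesssim\nu^{-3/2},\\
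\|b[\Lc,a]w\|_{L^1_t\Lt}&\lesssim\|b\|_{S_\beta\Li}\|[\Lc,a]w\|_{N_\al\Lt}\lesssim\nu^{-3/2}.
\end{align*}
Both terms are errors, and we take $G=0$.

\emph{Case 2: $\nu<\beta$.} Here $\Lambda\sim\beta$. The second term is an error, since by \eqref{c3}
\[
\|b[\Lc,a]w\|_{L^1_t\Lt}\lesssim\|b\|_{L^\infty_t\Lt}\|[\Lc,a]w\|_{L^1_t\Li}\lesssim\beta^{-3/2}.
\]
For the first term, put $f:=bw$ and $\mu':=\max(\mu,\nu)$. By Lemma \ref{prodlem}, $\|f\|_{Z_{\beta+\nu,\mu'}}\lesssim1$.

If $\al\leq\mu'$, then \eqref{c2} gives
\[
\|[\Lc,a]f\|_{L^1_t\Lt}\lesssim\|f\|_{S_\al\Lt}\leq\|f\|_{S_{\mu'}\Lt}\lesssim\beta^{-3/2},
\]
and again we take $G=0$.

If $\al>\mu'$, we open the commutator as $[\Lc,a]f=\Lc(af)-a\Lc f$. The last term is an error, because
\[
\|a\Lc f\|_{L^1_t\Lt}\lesssim\|a\|_{S_\al\Li}\|\Lc f\|_{N_{\mu'}\Lt}\lesssim\beta^{-3/2}.
\]
We take $G=af=abw$. Since $\al\leq\beta+\nu$, a second application of Lemma \ref{prodlem} gives $\|G\|_{Z_{\Lambda,\al}}\lesssim1$. This proves \eqref{claim}.
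\end{proof}

The proof of Theorem \ref{main}, and with it that of Theorem \ref{thmM}, is now complete. The argument used only the following facts about $\Lt$ and $\Li$: Lemmas \ref{fixed} and \ref{strichartz}, invariance under conjugation, and the action of radial multipliers on $\Lt$. This leads to two variants.

\begin{remark}
One angular derivative is enough if we quote the full estimate of \cite{MNNO}, namely
\[
\Big\|\sup_{r>0}\big\|(e^{-it|D|}f)(r\,\cdot)\big\|_{L^q(\Sp^2)}\Big\|_{L^2_t}\lesssim_q\|f\|_{\dot H^1},\qquad1\leq q<\infty.
\]
Define $\Lt$ using $H^1(SO(3))$ and $\Li$ using $W^{1,4}(SO(3))$ in place of $\Ac$. The latter space is an algebra of continuous functions which multiplies the former, so \eqref{prod} holds. The first bound in \eqref{bern} follows from the scalar Bernstein inequality for $a$ and $\Om_{ij}a$, and the rest of the proof of Lemma \ref{fixed} is unchanged. Lemma \ref{strichartz} is the estimate above with $q=4$, applied to $f$ and $\Om_{ij}f$. Consequently the terms containing $x\cdot\nabla$ can be deleted from both \eqref{smallM} and \eqref{boundM}.
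\end{remark}

\begin{remark}
In dimension $d\geq4$ one can use the ordinary spaces $L^2$ and $L^\infty$, with the exponent $3/2$ replaced by $d/2$ and the kernel $|h|^{-4}$ by $|h|^{-d-1}$. Lemma \ref{strichartz} is then replaced by the standard bound $\|e^{-it|D|}f\|_{L^2_tL^\infty_x}\lesssim_d\la^{(d-1)/2}\|f\|_{L^2}$ for $\hat f$ supported in $\{|\xi|\leq\la\}$. The same construction gives the global existence theorems of \cite{KS,KK} for smooth data which is constant outside a compact set and small in $\dot B^{d/2}_{2,1}$.
\end{remark}

\end{document}
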